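\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mbt}{\mathbf{t}}
\newcommand{\mbk}{\mathbf{k}}
\newcommand{\mbn}{\mathbf{n}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\bf On matrix spectral factorization in the polydisc}
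\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip0.5cm
{\small{\bf Abstract.} The theorems of Szeg\H{o} and of Wiener and Masani describe the spectral densities on the circle which have an analytic factor. In several variables, the Helson--Lowdenslager theorem gives a factor with spectrum in a half-space, but in general not one which is holomorphic in the polydisc. In this paper, we settle the existence problem for holomorphic factors. In two variables, we obtain a necessary and sufficient condition of Szeg\H{o} type, valid for all integrable matrix densities of any rank. In particular, every integrable sum of squared moduli of functions from $H^2(\bD^2)$ is a single squared modulus a.e. on the torus. In three or more variables, arbitrarily many squares may be needed, and no criterion of this kind exists: the factorable densities form a complete analytic, hence non-Borel, subset of $L^1$.}

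\section{Introduction}

Spectral factorization goes back to Szeg\H{o} \cite{Sz}, who described the boundary moduli of Hardy functions in the unit disc $\bD$. In the matrix form due to Wiener and Masani \cite{WM}, the result says that a positive definite $S\in L^1(\bT)^{d\times d}$ can be written as
\begin{equation}\label{fact}
S=GG^*\quad\text{a.e.}
\end{equation}
with $G\in H^2(\bD)^{d\times d}$ exactly when the Paley--Wiener condition
\begin{equation}\label{PW}
\log\det S\in L^1
\end{equation}
holds. Helson and Lowdenslager \cite{HL} showed that \eqref{PW} remains the right condition on $\bT^N$ if the Fourier coefficients of $G$ are allowed to fill a half-space of $\bZ^N$. Ephremidze and Spitkovsky \cite{ES} constructed a convergent algorithm for this factorization and applied it to Granger causality for random fields.

As noted in \cite{ES}, the half-space classes are not the Hardy spaces of several complex variables. A filter which is causal in each of the $N$ directions corresponds to a factor with entries in $H^2(\bD^N)$, and for such factors \eqref{PW} is no longer sufficient, even if $d=1$ and $1\le S\le2$. The question of which densities have a holomorphic factor was studied in the scalar case by Rudin \cite[\S3.5]{Ru}. He found an obstruction and showed that lower semicontinuity is sufficient for bounded positive functions. Jacewicz \cite{Ja} gave one necessary and one sufficient condition; for the ball, see \cite{Al}, \cite{KM}. The same question underlies the theory of quarter-plane moving averages \cite{So}, \cite{GMR}. For matrix functions on $\bT^2$ see \cite{Bl}, and for polynomial factors of trigonometric polynomials see \cite{GW}, \cite{DW}, \cite{Dr}, \cite{DKMV}. We know of no earlier necessary and sufficient condition for general densities, even when $N=2$ and $d=1$.

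In this paper we show that the problem has a complete solution for $N=2$ and, in a precise sense, has none for $N\ge3$. For $0\le S\in L^1(\bT^N)^{d\times d}$ and $n\geq0$, consider the Szeg\H{o} type infima
\begin{equation}\label{en}
e_n(S)=\inf_Q\int_{\bT^N}\big\|S^{1/2}(I_d-Q)\big\|_{\tr}\,d\mu_N .
\end{equation}
Here $\mu_N$ is the normalized Lebesgue measure, $\|\cdot\|_{\tr}$ is the trace norm, and $Q$ runs over the $d\times d$ trigonometric polynomials all of whose frequencies $\mbk$ satisfy $\min_jk_j<-n$. We prove the following.

\smallskip
{\em For $N=2$, the density $S$ has a.e. constant rank $r$ and admits \eqref{fact} with $G\in H^2(\bD^2)^{d\times r}$ if and only if}
\begin{equation}\label{crit}
\lim_{n\to\infty}e_n(S)=\int_{\bT^N}\tr S^{1/2}\,d\mu_N .
\end{equation}
{\em This happens if and only if $S=\sum_jf_jf_j^*$ with countably many $f_j\in H^2(\bD^2)^d$} (Theorem \ref{main}). Condition \eqref{crit} says that the remote past is useless for prediction in the $L^1$ norm with weight $S^{1/2}$. No boundedness, continuity or nondegeneracy of $S$ is assumed.

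\smallskip
{\em For $N\ge3$ and every $m\le\infty$, there is a sum of $m$ squared moduli of bounded holomorphic functions which is not a sum of fewer} (Theorem \ref{squares}). {\em Moreover, the set of factorable densities is not Borel} (Theorem \ref{nonborel}). Hence no condition built from countably many integrals, infima and limits, as \eqref{PW} and \eqref{crit} are, can characterize factorability.

\smallskip
The factors we obtain are in general neither unique nor outer. This cannot be avoided, since a scalar $S$ has an outer factor only if the spectrum of $\log S$ lies in $\bZ_+^N\cup(-\bZ_+^N)$.

Several of our tools have known sources. Enlarging a modulus by high frequency corrections is the idea behind Aleksandrov's construction of inner functions \cite{Al}. We organize the corrections by means of points of weak-to-norm continuity, a device familiar from convex integration which was recently applied to Hardy functions by Fu, Li and Zhang \cite{FLZ}. The seminorm in Section 4 comes from the duality theory of marginal problems \cite{Kel}. Lemma \ref{twoscale} combines Rudin's use of slices with the two-scale limits of homogenization theory \cite{Ng}. The coding by trees is standard \cite{Kec}; compare Kaufman's work on norm attaining functionals \cite{Ka}. The main new ingredients are Proposition \ref{approx} and the constructions of Sections 6 and 7.

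Section 2 fixes notation and lists the classical results we need. In Section 3, we state the criterion and prove its necessity. Section 4 contains an approximation theorem for the bidisc, from which sufficiency is derived in Section 5. Sections 6 and 7 treat three and more variables. The Appendix interprets the results for random fields.

\section{Notation and preliminary observations}

We write $\mbt=(t_1,\dots,t_N)\in\bT^N$ and denote Fourier coefficients by $C_\mbk\{f\}$. Integrals without an indicated measure are taken with respect to the normalized Lebesgue measure. For $0<p<\infty$, the space $H^p(\bD^N)$ is the closure of the analytic polynomials in $L^p(\bT^N)$, and $H^\infty=H^2\cap L^\infty$. Hardy functions are identified with their holomorphic extensions.

For a matrix $X$, let $\|X\|$ be the operator norm and $X^\dagger$ the Moore--Penrose inverse. The $L^2$ norm of a matrix function is formed with the Hilbert--Schmidt norm. For vectors or matrices of equal size, $X\cdot Y$ is the sum of the products of corresponding entries, without conjugation. Recall that
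\begin{equation}\label{doug}
XX^*\le YY^*\iff X=YC\ \text{ for some $C$ with }\|C\|\le1,
\end{equation}
and that one can then take $C=Y^\dagger X$.

\begin{definition}
A {\em density} is a function $S\in L^1(\bT^N)^{d\times d}$ which is positive semidefinite a.e. It is {\em factorable} if its rank is a.e. equal to a constant $r$ and \eqref{fact} holds for some $G\in H^2(\bD^N)^{d\times r}$. Such a $G$ is called a {\em factor} of $S$. The zero density is regarded as factorable. For any $m\geq1$, we put
$$
\cM_m(S)=\{G\in H^2(\bD^N)^{d\times m}:\ GG^*\le S\ \text{a.e.}\}.
$$
\end{definition}

The set $\cM_m(S)$ is bounded and closed in $L^2$, and it is convex by \eqref{doug}. Hence it is compact and metrizable in the weak topology.

Let $N=2$. For $j=1,2$, denote by $H^p_j$ the closed subspace of those $f\in L^p(\bT^2)$ which belong to $H^p(\bD)$ as functions of $t_j$ for a.e. value of the other variable. It contains $H^p(\bD^2)$. If $f\in H_1^p$ and $x\in\bD$, then
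\begin{equation}\label{eval}
|f(x,t_2)|^p\le\frac1{1-|x|^2}\int_\bT|f(t_1,t_2)|^p\,d\mu_1(t_1),
\end{equation}
so $f\mapsto f(x,\cdot)$ is continuous from $H^p_1$ to $L^p(\bT)$. The same holds for the second variable. By H\"older's inequality,
$$
\cH=\bigcup\nolimits_{p>0}H^p(\bD^2)\quad\text{and}\quad\cH_j=\bigcup\nolimits_{p>0}H_j^p
$$
are algebras, and these partial evaluations are multiplicative.

Polynomial approximation shows that, for $f\in\cH$ and $x,y\in\bD$, both $f(x,\cdot)$ and $f(\cdot,y)$ are Hardy functions of one variable, that they give the same value $f(x,y)$, and that
\begin{equation}\label{quot}
\frac{f(\mbt)-f(x,t_2)}{t_1-x}\in\cH,\qquad
\frac{f(\mbt)-f(x,t_2)-f(t_1,y)+f(x,y)}{(t_1-x)(t_2-y)}\in\cH .
\end{equation}
Applying Smirnov's theorem and the boundary uniqueness theorem in each variable, we see that $\cH\cap L^2=H^2(\bD^2)$ and that a nonzero element of $\cH$ is nonzero a.e.

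We will use the following classical results.

\smallskip
(A) (Kolmogorov, Smirnov, Fatou; see \cite{Ga}.) If $\nu$ is a complex measure on $\bT$, then $\sum_{k\ge0}\rho^kC_k\{\nu\}t^k$ and $\sum_{k<0}\rho^{|k|}C_k\{\nu\}t^k$ have $L^{1/2}$ quasi-norms bounded by an absolute constant times $\|\nu\|$. They converge in $L^{1/2}(\bT)$ as $\rho\to1-$, and the sum of the limits is the density of the absolutely continuous part of $\nu$.

(B) (Douglas and Rudin \cite{DR}.) For $f\in L^\infty(\bT)$ and $\ep>0$, there are an inner function $\theta$ and $g\in H^\infty(\bD)$ with $\|\theta f-g\|_\infty<\ep$.

(C) (Rudin \cite[Th. 3.5.3]{Ru}.) Every positive, bounded, lower semicontinuous function on $\bT^N$ is a.e. equal to $|h|$ for some $h\in H^\infty(\bD^N)$.

\smallskip
Finally, let $\cT\subset L^\infty(\bT^2)$ be the algebra of finite sums $\sum_ia_i(t_1)b_i(t_2)$ with $a_i,b_i\in L^\infty(\bT)$. A vector measure $\nu$ on $\bT^2$ has {\em bounded marginals} if both marginals of $|\nu|$ are at most a constant times $\mu_1$. Elements of $\cT$ can be integrated against such measures. Indeed, if a sum as above vanishes a.e., then it vanishes outside $(X\times\bT)\cup(\bT\times X)$ for some null set $X$, as one sees by reducing to linearly independent $a_i$. We write $\nu'$ for the density of the absolutely continuous part of $\nu$.

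\section{A criterion for factorability in the bidisc}

\begin{theorem}\label{main}
For a density $S$ on $\bT^2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $S$ is factorable;
\item[(ii)] $S=\sum_jf_jf_j^*$ a.e. for a finite or countable family $f_j\in H^2(\bD^2)^d$;
\item[(iii)] condition \eqref{crit} holds;
\item[(iv)] there are $F_n\in\cM_d(S)$ such that $F_nF_n^*\to S$ in measure.
\end{enumerate}
If these conditions hold and $r=\rank S\ge1$, then the factors of $S$ form a dense $G_\delta$ subset of $\cM_r(S)$ in the weak topology.
\end{theorem}

The implication (iv)$\Rightarrow$(i) and the last assertion are proved in Section 5. The rest does not depend on the number of variables.

\begin{proposition}\label{easy}
For every $N$, we have {\rm(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Leftrightarrow$(iv)}, with $\bD^N$ in place of $\bD^2$.
\end{proposition}

\begin{proof}
The first implication is trivial. By the Hahn--Banach theorem, $e_n(S)$ is the maximum of $\re\int\tr(S^{1/2}C)$ over the measurable $C$ with $\|C\|\le1$ a.e. and $\int\tr(Q^*S^{1/2}C)=0$ for all $Q$ occurring in \eqref{en}. The last condition means that $G=(t_1\cdots t_N)^nS^{1/2}C$ has entries in $H^2(\bD^N)$. Thus, by \eqref{doug},
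\begin{equation}\label{dual}
e_n(S)=\max_{G\in\cM_d(S)}\re\tr C_{(n,\dots,n)}\{G\}.
\end{equation}
Clearly $e_n(S)$ is nondecreasing in $n$ and at most $\int\tr S^{1/2}$.

Let $F\in\cM_m(S)$, where $m$ is arbitrary. There is a measurable contraction-valued $A$ with $FA=(FF^*)^{1/2}$. Its Fej\'er means $A_n$, of degree $n$ in each variable, are contractions and tend to $A$ in $L^2$. Substituting $G=(t_1\cdots t_N)^nFA_n$ in \eqref{dual}, we get
$$
\lim_n e_n(S)\ge\int\tr(FF^*)^{1/2}.
$$
By dominated convergence, each of (ii) and (iv) therefore implies (iii).

Suppose (iii) holds, and let $F_n=(t_1\cdots t_N)^nS^{1/2}C_n$, $\|C_n\|\le1$, attain the maximum in \eqref{dual}. Since $(I_d-C_n)(I_d-C_n)^*\le2I_d-C_n-C_n^*$,
$$
\big\|S^{1/4}(I_d-C_n)\big\|_{L^2}^2\le2\Big(\int\tr S^{1/2}-e_n(S)\Big)\to0 .
$$
Hence $S^{1/2}C_n\to S^{1/2}$ in measure, which gives (iv).
\end{proof}

\begin{remark}
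Conditions (i)--(iv) are also equivalent for $N=1$: regard $S$ as a function on $\bT^2$, and fix the second variable in a factor. So, for positive definite densities on the circle, \eqref{crit} is equivalent to \eqref{PW}.
\end{remark}

In the scalar case, the theorem yields a greatest factorable minorant and an analogue of Szeg\H{o}'s formula.

\begin{corollary}
Let $0\le S\in L^1(\bT^2)$. There is $g\in\cM_1(S)$ such that $|f|\le|g|$ a.e. for all $f\in\cM_1(S)$. In particular, the maximum of the moduli of two functions from $H^2(\bD^2)$ is again such a modulus. If $S$ is factorable, then
$$
\sup\{|g(0,0)|:\ g\in H^2(\bD^2),\ |g|^2=S\text{ a.e.}\}=e_0(S).
$$
\end{corollary}

\begin{proof}
Let $\{f_j\}$ be norm dense in $\cM_1(S)$ and put $w=\sup_j|f_j|$. Then $|f|\le w\le S^{1/2}$ for all $f\in\cM_1(S)$. Write $\max_{j\le m}|f_j|=\sum_{j\le m}a_jf_j$ with measurable $a_j$ such that $\sum_j|a_j|\le1$. Replacing the $a_j$ by their Fej\'er means of degree $n$ multiplied by $(t_1t_2)^n$, we see that $w^2$ satisfies (iv). Thus $w=|g|$. The formula follows from \eqref{dual} and the weak density of the factors.
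\end{proof}

\section{An approximation theorem in two variables}

The following proposition is the only place where $N=2$ is essential.

\begin{proposition}\label{approx}
Let $F\in H^2(\bD^2)^{d\times m}$, and let $V$ be the complex space $\bC^{m\times r}$ with any norm $\|\cdot\|_V$. Suppose that $A_0\in V$ and a measurable $A_*:\bT^2\to V$ satisfy
$$
\|A_0\|_V\le1,\qquad\|A_*\|_V\le1\ \text{a.e.},\qquad FA_*=FA_0\ \text{a.e.}
$$
Then there are $A_n\in\cT^{m\times r}$ such that $\|A_n\|_V\le1$ a.e., $FA_n\in H^2(\bD^2)^{d\times r}$, and $A_n\to A_*$ in measure.
\end{proposition}

We begin with a lemma in the spirit of the F. and M. Riesz theorem. The measure in it may have a singular part.

\begin{lemma}\label{riesz}
Let $F\in H^2(\bD^2)^{d\times m}$, and let $\nu$ be a $\bC^m$-valued measure on $\bT^2$ with bounded marginals. Suppose that
\begin{equation}\label{ann}
\int B\cdot d\nu=0\quad\text{whenever } B\in\cT^m\text{ and }FB\in H^2(\bD^2)^d .
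\end{equation}
Then, for a.e. $\mbt$, we have $\xi\cdot\nu'(\mbt)=0$ for all $\xi\in\ker F(\mbt)$.
\end{lemma}

\begin{proof}
{\bf Step 1.} The minors of $F$ belong to $\cH$, so each of them is either zero a.e. or nonzero a.e. By Cramer's rule, there are finitely many $Z\in\cH^m$ whose values span $\ker F(\mbt)$ for a.e. $\mbt$. It suffices to prove that $Z\cdot\nu'=0$ a.e. for each of them.

Let $Z\in H^p(\bD^2)^m$, and let $\omega_j(t_j)$ be the $L^p$ quasi-norm of $Z$ with respect to the other variable. Multiply $Z$ by $O_1(t_1)O_2(t_2)$, where $O_j$ is outer with modulus $1/\max(1,\omega_j)$. In view of \eqref{eval}, we may then assume that $Z(x,t_2)$ and $Z(t_1,y)$ are bounded, uniformly for $x,y$ in compact subsets of $\bD$.

{\bf Step 2.} Let $K_x(t)=t/(t-x)$, so that $\int_\bT fK_x=(\Pi f)(x)$ for $f\in L^2(\bT)$, where $\Pi$ is the Riesz projection. Let $a_x(t_2)$ be the density of the second marginal of $K_x(t_1)\nu$, and let $b_y(t_1)$ be the density of the first marginal of $K_y(t_2)\nu$. Both are bounded functions.

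Disintegrate $d\nu=d\nu_{t_2}(t_1)\,d\mu_1(t_2)$ and put $c_k(t_2)=C_k\{\nu_{t_2}\}$. The norms $\|\nu_{t_2}\|$ are uniformly bounded, and $a_x=\sum_{k\ge0}x^kc_k$. By Fubini's theorem, the absolutely continuous part of $\nu_{t_2}$ has density $\nu'(\cdot,t_2)$ for a.e. $t_2$. By (A) and dominated convergence, the functions
$$
\alpha_\rho(\mbt)=\sum_{k\ge0}\rho^kt_1^kc_k(t_2),\qquad
\beta_\rho(\mbt)=\sum_{k<0}\rho^{|k|}t_1^kc_k(t_2)
$$
converge in $L^{1/2}(\bT^2)$, as $\rho\to1-$, to functions $\alpha$ and $\beta$ with $\alpha+\beta=\nu'$. We have $\alpha\in\cH_1^m$ and $\alpha(x,\cdot)=a_x$.

By \eqref{ann}, $\nu$ annihilates the analytic polynomials. Hence, for $k<0$, we have $c_k\in H^\infty(\bD)^m$ and
$$
c_k(y)=\int t_1^{-k}K_y(t_2)\,d\nu=C_k\{b_y\}.
$$
Since $H_2^{1/2}$ is closed and evaluation at $y$ is continuous on it,
\begin{equation}\label{beta}
\beta\in\cH_2^m\quad\text{and}\quad\beta(\cdot,y)=b_y-\Pi b_y .
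\end{equation}

{\bf Step 3.} For $l\ge0$, let $B=Z(x,t_2)K_x(t_1)t_2^l\in\cT^m$. Since $FZ=0$,
$$
FB=-t_1t_2^l\,F(\mbt)\,\frac{Z(\mbt)-Z(x,t_2)}{t_1-x}.
$$
By \eqref{quot}, the entries of $FB$ lie in $\cH\cap L^2=H^2(\bD^2)$. Thus \eqref{ann} gives $\int_\bT Z(x,t_2)\cdot a_x(t_2)\,t_2^l=0$ for all $l\geq 0$. Together with the symmetric argument, this shows that
\begin{equation}\label{hol}
Z(x,\cdot)\cdot a_x\in H^\infty(\bD),\qquad Z(\cdot,y)\cdot b_y\in H^\infty(\bD).
\end{equation}
Consequently, the bounded function $Z(\rho t_1,t_2)\cdot\alpha_\rho(\mbt)$ is analytic in each variable, and so it lies in $H^\infty(\bD^2)$. As $\rho\to1-$, it converges to $Z\cdot\alpha$ in $L^q$, where $1/q=1/p+2$. Hence $Z\cdot\alpha\in\cH$.

{\bf Step 4.} It follows that $g:=Z\cdot\nu'=Z\cdot\alpha+Z\cdot\beta$ belongs to $\cH_2$. By \eqref{beta},
$$
g(\cdot,y)=(Z\cdot\alpha)(\cdot,y)+Z(\cdot,y)\cdot b_y-Z(\cdot,y)\cdot\Pi b_y .
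$$
All three terms are Hardy functions of $t_1$. By \eqref{hol}, the value of their sum at $x\in\bD$ is
$$
\int_\bT \big(Z(x,\cdot)\cdot a_x\big)K_y+\int_\bT\big(Z(\cdot,y)\cdot b_y\big)K_x-Z(x,y)\cdot\int_\bT b_yK_x=\int B_{x,y}\cdot d\nu,
$$
where
$$
B_{x,y}(\mbt)=\big(Z(x,t_2)+Z(t_1,y)-Z(x,y)\big)K_x(t_1)K_y(t_2)\in\cT^m .
$$
Since $FZ=0$, the second relation in \eqref{quot} shows that $FB_{x,y}\in H^2(\bD^2)^d$. So the last integral vanishes. Thus $g(\cdot,y)=0$ a.e. for each $y\in\bD$. Letting $y$ run over a countable dense set, we obtain $g=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Let $\cA=\{A\in\cT^{m\times r}:FA\in H^2(\bD^2)^{d\times r}\}$, and let $\cA_1$ be the convex balanced set of those $A\in\cA$ with $\|A\|_V\le1$ a.e. Suppose that $A_*$ is not in the $L^1$ closure of $\cA_1$. Then there are $\varphi\in L^\infty(\bT^2;V^*)$ and $\ep>0$ such that
\begin{equation}\label{sep}
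\Big|\int\varphi\cdot A\Big|\le1\ \text{ for }A\in\cA_1,\qquad\Big|\int\varphi\cdot A_*\Big|>1+\ep .
\end{equation}

Let $A\in\cA$ satisfy $\|A(\mbt)\|_V\le1+u(t_1)+v(t_2)$ a.e., where $0\le u,v\in L^\infty(\bT)$, and put $\kappa=\int_\bT(u+v)$. Let $O=O_1(t_1)O_2(t_2)$, where $O_1$ and $O_2$ are outer, are positive at the origin, and have moduli $1/(1+u)$ and $1/(1+v)$. Then $OA\in\cA_1$. Also $|O|\le1$ and $O(0,0)\ge e^{-\kappa}$, so $\|1-O\|_{L^2}^2\le2\kappa$. Therefore
\begin{equation}\label{pen}
\Big|\int\varphi\cdot A\Big|\le1+\|\varphi\|_\infty\big(\sqrt{2\kappa}+2\kappa\big)\le1+\ep+\Lambda\kappa,
\end{equation}
where $\Lambda$ depends only on $\varphi$ and $\ep$. Define a seminorm on $\cT^{m\times r}$ by
$$
q(A)=\inf\Big\{(1+\ep)c+\Lambda\int_\bT(u+v):\ \|A(\mbt)\|_V\le c+u(t_1)+v(t_2)\text{ a.e.}\Big\},
$$
with $c>0$ and $u,v$ as above. By \eqref{pen} and homogeneity, $|\int\varphi\cdot A|\le q(A)$ on $\cA$. Extend this functional to a functional $L$ on $\cT^{m\times r}$ with $|L|\le q$.

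On trigonometric polynomials, $L$ is given by a $V^*$-valued measure $\nu$ of total variation at most $1+\ep$. If $A$ and $u$ are continuous and $\|A\|_V\le u(t_j)$, then uniform approximation gives $|\int A\cdot d\nu|\le\Lambda\int_\bT u$. Hence both marginals of $|\nu|$ are at most $\Lambda\mu_1$. If $a_n,b_n$ are the Fej\'er means of $a,b\in L^\infty(\bT)$, then
$$
|a(t_1)b(t_2)-a_n(t_1)b_n(t_2)|\le\|b\|_\infty|a-a_n|(t_1)+\|a\|_\infty|b-b_n|(t_2).
$$
Thus every $A\in\cT^{m\times r}$ can be approximated by trigonometric polynomials in $q$ and in $L^1(|\nu|)$ simultaneously, and $L(A)=\int A\cdot d\nu$ for all such $A$.

The measure $\nu-\varphi\mu_2$ has bounded marginals and annihilates $\cA$. Lemma \ref{riesz} applies to each of its columns and gives $(\nu'-\varphi)\cdot(A_*-A_0)=0$ a.e. Let $\nu_s$ be the singular part of $\nu$. As $A_0\in\cA$, we get
$$
\int\varphi\cdot A_*=\int A_0\cdot d\nu+\int\nu'\cdot(A_*-A_0)=\int A_0\cdot d\nu_s+\int\nu'\cdot A_* .
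$$
The modulus of the right-hand side is at most $\|\nu\|\le1+\ep$, which contradicts \eqref{sep}.
\end{proof}

\section{Existence of factors in the bidisc}

In this section, we complete the proof of Theorem \ref{main}. Let $S\not\equiv0$ satisfy (iv).

\smallskip
{\bf Step 1.} Where $S\ne0$, let $\lambda_+$ be its least positive eigenvalue. Since $0\le S-F_nF_n^*\le S$, we have $S-F_nF_n^*\le\lambda_+^{-1}\|S-F_nF_n^*\|\,S$ there. Hence, for each $\ep\in(0,1)$, there are $F_\ep\in\cM_d(S)$ and a set $\Omega_\ep$ such that
\begin{equation}\label{Omega}
\mu_2(\Omega_\ep)>1-\ep,\qquad(1-\ep)^2S\le F_\ep F_\ep^*\ \text{ on }\Omega_\ep .
\end{equation}
The rank of $F_\ep$ is a.e. constant and agrees with the rank of $S$ on $\Omega_\ep$. It follows that $S$ has a.e. constant rank $r$.

\smallskip
{\bf Step 2.} Consider the identity map from $\cM_r(S)$ with the weak topology to $L^2$ with the norm topology. It is the pointwise limit of the Taylor partial sum operators, which are continuous for these topologies. By Baire's theorem, its points of continuity form a dense $G_\delta$ set. Every factor of $S$ is such a point, because it has the largest possible norm in $\cM_r(S)$. It remains to show that every point of continuity $G$ is a factor.

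Choose a measurable $d\times r$ matrix function $R$ with $RR^*=S$, and write $G=RC$ with $\|C\|\le1$. Take a measurable polar decomposition $C=U|C|$ with $U$ unitary, and put $Y=R(U-C)$. For $|\zeta|=1$, the matrix $|C|+\zeta(I_r-|C|)$ is a contraction, so
\begin{equation}\label{room}
(G+\zeta Y)(G+\zeta Y)^*\le S .
\end{equation}
If $Y=0$, then $G=RU$ is a factor. So we have to prove that $Y=0$.

\smallskip
{\bf Step 3.} We apply Proposition \ref{approx} to the $d\times(r+2d)$ matrix function $F=(G,\ F_\ep,\ 0)$. An element of $V$ is a column of three blocks, written $A=(A^0;A^1;A^2)$, of sizes $r\times r$, $d\times r$ and $d\times r$. Put
$$
\|A\|_V=\|A^0\|+\max_{|\zeta|=1}\|A^1+\zeta A^2\| .
$$
Let $A_0=(1-\ep)(I_r;0;0)$, and let
$$
A_*=(1-\ep)(0;\,F_\ep^\dagger G;\,F_\ep^\dagger Y)\ \text{ on }\Omega_\ep,\qquad A_*=A_0\ \text{ off }\Omega_\ep .
$$
By \eqref{doug}, \eqref{Omega} and \eqref{room}, we have $\|A_*\|_V\le1$, $FA_*=FA_0=(1-\ep)G$, and $F_\ep A_*^2=(1-\ep)Y\mathbf 1_{\Omega_\ep}$. The proposition and dominated convergence provide $A$ with entries in $\cT$ such that $\|A\|_V\le1$ a.e., $FA\in H^2(\bD^2)^{d\times r}$, and
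\begin{equation}\label{close}
\|FA-(1-\ep)G\|_{L^2}<\ep,\qquad\|F_\ep A^2-(1-\ep)Y\mathbf 1_{\Omega_\ep}\|_{L^2}<\ep .
\end{equation}

\smallskip
{\bf Step 4.} Apply (B) to the finitely many functions of one variable which occur in $A^2$, and multiply the resulting inner functions. This gives a unimodular function $\theta_\ep$ and $D\in H^\infty(\bD^2)^{d\times r}$ with $\|\theta_\ep A^2-D\|\le\ep$ a.e. For $k\ge1$, put
$$
G_{\ep,k}=\frac{FA+t_1^kF_\ep D}{1+\ep}=\frac{GA^0+F_\ep(A^1+t_1^kD)}{1+\ep}.
$$
The first expression shows that $G_{\ep,k}$ has entries in $H^2(\bD^2)$. Since $\|A^0\|+\|A^1+t_1^kD\|\le1+\ep$, the second expression and \eqref{doug} show that $G_{\ep,k}\in\cM_r(S)$. By \eqref{close},
$$
\sup_k\big\|G_{\ep,k}-G-t_1^k\theta_\ep Y\big\|_{L^2}\to0\quad\text{as }\ep\to0 .
$$
Choose $\ep_j\to0$, and then choose $k_j$ so large that $t_1^{k_j}\theta_{\ep_j}Y\to0$ weakly. Then $G_{\ep_j,k_j}\to G$ weakly, while $\|G_{\ep_j,k_j}-G\|_{L^2}\to\|Y\|_{L^2}$. As $G$ is a point of continuity, $Y=0$. Theorem \ref{main} is proved. \hfill$\Box$

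\section{Sums of squares in three or more variables}

For $N\ge3$, the implication (ii)$\Rightarrow$(i) fails in the strongest possible way.

\begin{theorem}\label{squares}
Let $N\ge3$ and $1\le m\le\infty$. There are $F_j\in H^\infty(\bD^N)$ such that $S=\sum_{j=1}^m|F_j|^2$ is bounded, is bounded away from zero, and is not a.e. on $\bT^N$ a sum of fewer than $m$ squared moduli of functions from $H^2(\bD^N)$.
\end{theorem}

Here and in Section 7 it is enough to take $N=3$. Indeed, if a density depends only on $t_1,t_2,t_3$, then a representation on $\bT^N$ yields one on $\bT^3$ when the other variables are fixed at almost any point. We use the measure preserving change of variables
$$
\mbt=(\lambda,s\lambda,z),\qquad(s,\lambda,z)\in\bT^3 .
$$

Construct a Cantor set $E\subset\bT$ of positive measure by starting from a closed arc and removing, at the $n$-th step, an open middle subarc from each of the $2^{n-1}$ remaining arcs. Let $U_n$ be the union of the arcs removed at that step. Choose a continuous $\chi_n:\bT\to[0,1]$ which has compact support in $U_n$ and equals $1$ on a subarc of each component of $U_n$. The supports of the $\chi_n$ are disjoint, miss $E$, and form a locally finite family outside $E$. The distance from any point of $E$ to the interior of $\{\chi_n=1\}$ tends to zero.

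Choose trigonometric polynomials $P_n$ and integers $M_n$, and define $\eta_n$, so that
$$
\|P_n-\chi_n\|_\infty\le2^{-n-1},\qquad M_n\ge\max(n,\deg P_n),\qquad\eta_n=(t_1t_2)^{M_n}=s^{M_n}\lambda^{2M_n}.
$$
Then $\sum_n|P_n|\le3/2$, and $P_n(s)\eta_n^a$ is an analytic polynomial in $t_1,t_2$ for every integer $a\ge1$.

The next lemma shows that, near $E$, the rapidly oscillating function $\eta_n$ acts as an additional holomorphic variable.

\begin{lemma}\label{twoscale}
Let $h\in H^\infty(\bD^3)^l$, where $l<\infty$. For a.e. $(s_0,\lambda_0)\in E\times\bT$, the function $\Theta(z)=h(\lambda_0,s_0\lambda_0,z)$ belongs to $H^\infty(\bD)^l$ and has the following property. If $W$ is continuous on $\bT^4$ and, for infinitely many $n$,
$$
|h(\mbt)|\le W(s,\lambda,\eta_n,z)\quad\text{a.e. on }\{\chi_n(s)=1\},
$$
then there is $\Phi\in H^\infty(\bD^2)^l$ such that
$$
\Phi(0,z)=\Theta(z),\qquad|\Phi(\eta,z)|\le W(s_0,\lambda_0,\eta,z)\quad\text{a.e. on }\bT^2 .
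$$
\end{lemma}

\begin{proof}
For every $s\in\bT$, the function $h_s(\lambda,z)=h(\lambda,s\lambda,z)$ is bounded and holomorphic in $\bD^2$, and it depends on $s$ continuously in the weak-$*$ topology. By Fubini's theorem, for a.e. $s$ its radial limits agree a.e. with the boundary values of $h$. Fix such an $s_0\in E$. By Fatou's theorem, applied to each Taylor coefficient in $z$, for a.e. $\lambda_0$ we have $h_{s_0}(\rho\lambda_0,\cdot)\to\Theta$ weak-$*$ as $\rho\to1-$. Fix such a $\lambda_0$. These choices do not depend on $W$.

Given $W$, we can choose, along an infinite set of indices, points $s_n\to s_0$ such that
$$
|h_{s_n}(\lambda,z)|\le W(s_n,\lambda,\vartheta_n(\lambda),z)\ \text{ a.e.},\qquad\text{where }\vartheta_n(\lambda)=s_n^{M_n}\lambda^{2M_n}.
$$
Let $p_\rho$ be the Poisson kernel of the point $\rho\lambda_0$. Along a subsequence, the limit
$$
L(u)=\lim_n\int_{\bT^2}h_{s_n}(\lambda,z)\,u(\vartheta_n(\lambda),z)\,p_\rho(\lambda)\,d\mu_2(\lambda,z)
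$$
exists for all $u\in C(\bT^2)$. The distribution of $(\lambda,\vartheta_n(\lambda))$ tends weakly to $\mu_2$, as one checks on characters. Hence $|L(u)|\le\int|u|W_\rho$, where
$$
W_\rho(\eta,z)=\int_\bT W(s_0,\lambda,\eta,z)\,p_\rho(\lambda)\,d\mu_1(\lambda).
$$
Thus $L(u)=\int u\,\Phi_\rho$ for a function $\Phi_\rho$ with $|\Phi_\rho|\le W_\rho$ a.e.

We have $L(\eta^jz^k)=0$ for $k>0$, by analyticity in $z$. For $j\ge0$, Poisson's formula gives
$$
L(\eta^jz^k)=\lim_n\ \vartheta_n(\rho\lambda_0)^j\int_\bT h_{s_n}(\rho\lambda_0,z)z^k\,d\mu_1(z),
$$
which is zero if $j>0$. Therefore $\Phi_\rho\in H^\infty(\bD^2)^l$ and $\Phi_\rho(0,\cdot)=h_{s_0}(\rho\lambda_0,\cdot)$. Since $W_\rho\to W(s_0,\lambda_0,\cdot,\cdot)$ uniformly, any weak-$*$ limit point of $\Phi_\rho$ as $\rho\to1-$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{squares}]
Let $\mathbf e_j$ be the standard basis of $\bC^m$, or of $\ell^2$ if $m=\infty$. Choose a sequence $(j_n,\delta_n)$ which contains infinitely often each pair consisting of an index $j$ and a number $\delta\in\{1/100,1/101,\dots\}$. Put
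$$
f(z)=\sum_j6^{-j}e^{jz}\,\mathbf e_j,\qquad
F=f(z)+\sum_n\delta_nP_n(s)\eta_n\,\mathbf e_{j_n},\qquad S=|F|^2 .
$$
The last series converges pointwise and boundedly, so the components $F_j$ lie in $H^\infty(\bD^3)$ and $S$ is bounded. Also $|F_1|\ge1/(6e)-3/200>0$. The function $c(s,\lambda)=\sum_n\delta_n(P_n-\chi_n)(s)\,\eta_n\mathbf e_{j_n}$ is continuous, and
$$
F=f+c\ \text{ if }s\in E,\qquad F=f+c+\delta_n\eta_n\mathbf e_{j_n}\ \text{ if }\chi_n(s)=1 .
$$

Suppose that $S=|h|^2$, where $h\in H^2(\bD^3)^l$ and $l<m$. Then $h$ is bounded. Choose $(s_0,\lambda_0)$ as in Lemma \ref{twoscale} so that, in addition, $|\Theta|=|\phi|$ a.e., where $\phi(z)=f(z)+c(s_0,\lambda_0)$. For each pair $(j,\delta)$, the lemma gives
$$
\Phi=\Theta+\Psi,\qquad\Psi=\sum_{k\ge1}\eta^k\Phi_k(z),\qquad|\Phi|\le|\phi+\delta\eta\,\mathbf e_j| .
$$
Squaring, we obtain
$$
|\Psi|^2\le\delta^2+2\re\big(\delta\eta\ol{\phi_j}-\Psi\cdot\ol\Theta\big).
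$$
For a.e. $z$, the right-hand side is a nonnegative function of $\eta$ with mean $\delta^2$, so its first Fourier coefficient has modulus at most $\delta^2$. Consequently,
$$
|\Phi_1|\le\delta,\qquad\big|\delta\ol{\phi_j}-\Phi_1\cdot\ol\Theta\big|\le\delta^2\quad\text{a.e.}
$$
Let $D_j\in H^\infty(\bD)^l$ be a weak-$*$ limit point of $\Phi_1/\delta$ as $\delta\to0$. Then $\ol{\phi_j}=D_j\cdot\ol\Theta$ a.e. on $\bT$.

The vectors $D_1,\dots,D_{l+1}$ are linearly dependent over the integral domain $H^\infty(\bD)$. Hence there are $a_j\in H^\infty(\bD)$, not all zero, with
$$
\sum_{j=1}^{l+1}a_j(z)\Big(6^{-j}e^{j/z}+\ol{c_j(s_0,\lambda_0)}\Big)=0\quad\text{a.e. on }\bT .
$$
The left-hand side is holomorphic in $\bD\setminus\{0\}$ and bounded near $\bT$, so it vanishes identically by the boundary uniqueness theorem. This is impossible: as $z\to0+$, the nonzero term with the largest $j$ dominates all the others.
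\end{proof}

\section{Nonexistence of a criterion in three or more variables}

By Theorem \ref{squares} and Proposition \ref{easy}, condition \eqref{crit} is not sufficient for $N\ge3$. We now show that it cannot be repaired.

A {\em tree} is a nonempty set of finite sequences of positive integers which contains all initial segments of its elements. Trees form a compact metrizable space in the product topology. The set of trees which have an infinite branch is complete analytic, and in particular not Borel \cite[Th. 27.1]{Kec}.

\begin{theorem}\label{nonborel}
Let $0<\ep<1$. There is a continuous map $T\mapsto w_T$ from the space of trees to $L^1(\bT^3)$ such that $1-\ep\le w_T\le1+\ep$, and $w_T^2$ is factorable if and only if $T$ has an infinite branch.

Consequently, for all $N\ge3$ and $d\ge1$, the factorable densities form a complete analytic subset of $L^1(\bT^N)^{d\times d}$.
\end{theorem}

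The second assertion follows from the first. The set in question is analytic, because it is the union over $r$ of the images, under $G\mapsto GG^*$, of the open sets of $G\in H^2(\bD^N)^{d\times r}$ of generic rank $r$. Taking determinants, we see that $\operatorname{diag}(w_T^2,1,\dots,1)$ is factorable if and only if $w_T^2$ is.

To prove the first assertion, we need one more lemma. Fix an inner function $\Theta$ on $\bD$. Call a real trigonometric polynomial $v(\tau)$ {\em admissible} if there are $\varphi_j\in\ol\Theta z^jH^\infty(\bD)$, $j\ge1$, such that
\begin{equation}\label{adm}
\re\sum_{j\ge1}\int_{\bT^2}\tau^j\varphi_j(z)g(\tau,z)\le\int_{\bT^2}v(\tau)g(\tau,z)
\end{equation}
for every nonnegative trigonometric polynomial $g$. The sum has only finitely many nonzero terms. The choice $g=1$ shows that $v=-1$ is not admissible.

\begin{lemma}\label{step}
If $v$ is not admissible and $R>0$, then $v+R|1-\tau^a|^2$ is not admissible for all sufficiently large integers $a$.
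\end{lemma}

\begin{proof}
Taking $g=(1+\re(\zeta\tau^{-j}))g_0(z)$ with $|\zeta|=1$ and $g_0\ge0$, we see that \eqref{adm} implies $\|\varphi_j\|_\infty\le2\|v\|_\infty$.

Suppose that $v+R|1-\tau^a|^2$ is admissible for infinitely many $a$, with functions $\varphi^{(a)}_j$. These are bounded by $M=2\|v\|_\infty+8R$. Passing to a subsequence, we may assume that, for each $j$, they converge weak-$*$ to some $\varphi_j\in\ol\Theta z^jH^\infty(\bD)$. Since $\Theta\varphi_j^{(a)}\in z^jH^\infty(\bD)$, for fixed $i\in\bZ$ we have
\begin{equation}\label{tail}
\sup_a\Big|\int_\bT\varphi_j^{(a)}z^i\Big|\le M\Big(\sum_{k\ge j+i}|C_k\{\Theta\}|^2\Big)^{1/2}\to0\quad\text{as }j\to\infty .
\end{equation}

Fix $g\ge0$ and an integer $L\ge2$. Use the admissibility of $v+R|1-\tau^a|^2$ with the test function
$$
g(\tau,z)\sum_{|l|<L}\Big(1-\frac{|l|}L\Big)\tau^{la}\ge0 .
$$
For large $a$, the right-hand side of the resulting inequality equals $\int vg+(2R/L)\int g$. On the left-hand side, the terms with $l\ne0$ contribute a bounded number of integrals of the form \eqref{tail}, with bounded coefficients, $|i|\le\deg g$ and $j\ge a-\deg g$. They tend to zero as $a\to\infty$. Hence
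$$
\re\sum_{j\ge1}\int\tau^j\varphi_jg\le\int vg+\frac{2R}L\int g .
$$
Letting $L\to\infty$, we find that $v$ is admissible, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonborel}]
{\bf Step 1. Definition of $w_T$.} Let $R_k=8\cdot4^k$. For a nonempty finite sequence $\sigma=(a_1,\dots,a_l)$ of positive integers, put
$$
v_\sigma(\tau)=-1+\sum_{k=1}^lR_k|1-\tau^{a_k}|^2,\qquad
\delta_\sigma=\ep\Big(1+4\sum_{k=1}^lR_k\Big)^{-1}.
$$
Then $|\delta_\sigma v_\sigma|\le\ep$, and $\delta_\sigma R_k\le1/4$ for $k\le l$. Say that $\sigma$ {\em misses} the tree $T$ if there is no $(b_1,\dots,b_l)\in T$ with $b_k\le a_k$ for all $k\le l$. Choose a sequence $\sigma_n$ in which every $\sigma$ occurs infinitely often, and let $J$ be the set of those $n$ for which $\sigma_n$ misses $T$. In the notation of Section 6, define
$$
w_T=1+\sum_{n\in J}\delta_{\sigma_n}\chi_n(s)\,v_{\sigma_n}(\eta_n\ol z).
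$$
The summands have disjoint supports, so $|w_T-1|\le\ep$. Whether $n\in J$ depends on the membership of only finitely many sequences in $T$, and $\sum_n\mu_1(U_n)<\infty$. Hence $T\mapsto w_T$ is continuous in $L^1$.

\smallskip
{\bf Step 2. A factor produces a branch.} Suppose that $w_T=|h|$ with $h\in H^\infty(\bD^3)$. Since $w_T=1$ for $s\in E$, we can choose $(s_0,\lambda_0)$ in Lemma \ref{twoscale} so that $\Theta$ is inner. If $\sigma$ misses $T$, the lemma applies with $W=1+\delta_\sigma v_\sigma(\eta\ol z)$ and gives $\Phi=\Theta+\sum_{j\ge1}\eta^j\Phi_j(z)$ with $|\Phi|\le W$. Substituting $\eta=\tau z$, we get
$$
\re\big(\ol{\Theta(z)}\,\Phi(\tau z,z)-1\big)\le\delta_\sigma v_\sigma(\tau)\quad\text{a.e.}
$$
So $v_\sigma$ is admissible, with $\varphi_j=\ol\Theta z^j\Phi_j/\delta_\sigma$.

On the other hand, starting from $v=-1$ and applying Lemma \ref{step} repeatedly, we obtain $a_1,a_2,\dots$ such that none of the polynomials $v_{(a_1,\dots,a_l)}$ is admissible. Thus none of the sequences $(a_1,\dots,a_l)$ misses $T$. It follows that the elements $(b_1,\dots,b_l)\in T$ with $b_k\le a_k$ for all $k\le l$ form an infinite, finitely branching tree. By K\"onig's lemma, it has an infinite branch.

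\smallskip
{\bf Step 3. A branch produces a factor.} Let $(b_1,b_2,\dots)$ be an infinite branch of $T$. Put $\alpha_k=1-2^{-k}$ and
$$
B(z)=\prod_{k\ge1}\frac{\alpha_k-z^{b_k}}{1-\alpha_kz^{b_k}},\qquad
\psi_k(z)=\frac8{|z^{b_k}-\alpha_k|^2}\quad(z\in\bT).
$$
As $\prod_k\alpha_k>0$, the first formula defines a Blaschke product. On $\bT$ we have $2\le\psi_k\le R_k$ and
$$
\psi_k=\frac{8z^{b_k}}{(z^{b_k}-\alpha_k)(1-\alpha_kz^{b_k})},\quad\text{so that}\quad B\psi_k\in z^{b_k}H^\infty(\bD).
$$
For $n\in J$, write $\sigma_n=(a_1,\dots,a_l)$. Since $\sigma_n$ misses $T$, there is $k\le l$ with $b_k>a_k$. Fix such a $k$ and put
$$
x_n=\delta_{\sigma_n}\psi_k(z)\,(\eta_n\ol z)^{a_k}.
$$
Then $x_n$ is continuous, $|x_n|\le1/4$, and $B(z)P_n(s)x_n\in H^\infty(\bD^3)$. By bounded convergence,
$$
h_0=B(z)\Big(1-\sum_{n\in J}P_n(s)x_n\Big)\in H^\infty(\bD^3).
$$
The function $c=\sum_{n\in J}(\chi_n-P_n)(s)x_n$ is continuous and $|c|\le1/8$. Thus $\gamma=1/(1+c)$ satisfies $|\gamma-1|\le1/4$, and
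$$
|h_0|=|1+c|\,w_0\ \text{ a.e.},\qquad\text{where }\ w_0=\Big|1-\gamma\sum_{n\in J}\chi_n(s)x_n\Big|\ge\frac12 .
$$

We claim that $w_0\le w_T$ everywhere. Both functions equal $1$ unless $\chi_n(s)>0$ for some $n\in J$. In that case, put $y=\delta_{\sigma_n}\chi_n(s)$ and $\zeta=(\eta_n\ol z)^{a_k}$. We have $y\psi_k\le1/4$ and $\re(\gamma\zeta)\ge\frac34-\frac12|1-\zeta|^2$. The inequality $|1-\xi|\le1-\re\xi+|\xi|^2/2$ now gives
\begin{align*}
w_0=|1-y\psi_k\gamma\zeta|&\le1-y\psi_k\Big(\frac34-\frac12|1-\zeta|^2\Big)+\frac14y\psi_k\\
&\le1+y\big(-1+R_k|1-\zeta|^2\big)\le w_T,
\end{align*}
as claimed.

The ratio $w_T/w_0$ is bounded and at least $1$. It equals $1$ on the closed set $\{s\in E\}$ and is continuous off this set. Hence it is lower semicontinuous, and so is $w_T/(|1+c|\,w_0)$. By (C), the latter function equals $|h_1|$ a.e. for some $h_1\in H^\infty(\bD^3)$. Then $|h_0h_1|=w_T$ a.e.
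\end{proof}

\begin{remark}
Each $e_n$ is an infimum of functionals which are continuous in the $L^1$ norm. So \eqref{crit} defines a Borel set, and by Theorems \ref{main} and \ref{nonborel} the factorable densities on $\bT^N$ form a Borel set exactly when $N\le2$.
\end{remark}

\section{Appendix: Causal representations of random fields}

Let $X_\mbn=\int\mbt^{-\mbn}\,d\mathcal Z(\mbt)$, $\mbn\in\bZ^N$, be a $d$-variate weakly stationary field with spectral density $S$. A {\em causal representation with $m$ sources}, $m\le\infty$, is a formula
$$
X_\mbn=\sum\nolimits_{\mbk\in\bZ_+^N}A_\mbk\,\xi_{\mbn-\mbk},
$$
where $\xi$ is an $m$-variate white noise. It implies that $S=GG^*$ for $G=\sum A_\mbk\mbt^\mbk$. Conversely, a factor $G$ of $S$ gives such a representation with $m=\rank S$ and $\xi_\mbn=\int\mbt^{-\mbn}G^\dagger\,d\mathcal Z$.

By Theorem \ref{main}, a field on $\bZ^2$ has a causal representation if and only if \eqref{crit} holds. The number of sources can then always be reduced to the rank, with the noise lying in the closed span of the field itself, though not necessarily of its past. In particular, each nonzero component of a causal planar field is a causal moving average of a single white noise.

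The Granger causality measure of \cite{ES} compares the half-plane factors of a $2\times2$ density $S$ and of its entry $S_{11}$. For holomorphic factors and $N=2$, the existence of the first factor guarantees that of the second. For $N\ge3$ it does not. Indeed, take $F_1,F_2$ from Theorem \ref{squares} with $m=2$, and let
$$
G=\begin{pmatrix}F_1&F_2\\0&1\end{pmatrix},\qquad S=GG^* .
$$
Then $S$ is positive definite and factorable, while $S_{11}=|F_1|^2+|F_2|^2$ is not factorable.

\end{document}
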